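\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bf A short proof that graphs with minimum degree at least 13
have antimagic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $m$ edges has an antimagic orientation if its edges can be
directed and numbered $1,\ldots,m$ so that the incoming total minus the
outgoing total is different at every vertex. A conjecture of Hefetz, M\"utze,
and Schwartz asserts that all connected graphs have this property. Shan proved
it for graphs of minimum degree at least 33, and for bipartite graphs in which
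no degree equals 0 or 2. We give short proofs of both theorems, using no outside
result except K\"onig's matching theorem, and with 13 in place of 33. The key
step is an explicit partition of an interval into six-element sets whose sums
have prescribed residues, up to a common shift. Replacing this step by a
classical theorem of M.~Hall lowers the bound to 5.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple and have at least one vertex, and
$[a,b]$ is the set of integers $z$ with $a\le z\le b$. Let $G$ be a graph whose
$m$ edges are labeled bijectively by $[1,m]$. The labeling is {\it antimagic\/}
if no two vertices have the same sum of incident labels.

According to a 1990 conjecture of Hartsfield and Ringel~\cite{HR}, $K_2$ is the
only connected graph without such a labeling. Alon, Kaplan, Lev, Roditty, and
Yuster~\cite{AKLRY} confirmed this for $n$-vertex graphs of minimum degree at
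least $C\log n$, and Eccles~\cite{Eccles} confirmed it for graphs whose average
degree exceeds a large constant. Very recently, Deng and Yu~\cite{DY} showed
that minimum degree 7 suffices, even if arbitrary weights are added to the
vertex sums.

When the labeled edges are also directed, the {\it oriented sum\/} at a vertex
is the total label of its incoming edges minus that of its outgoing edges. An
orientation of $G$ is {\it antimagic\/} if some bijective labeling by $[1,m]$
makes the oriented sums pairwise distinct. This notion and the following
conjecture are due to Hefetz, M\"utze, and Schwartz.

\begin{conjecture}[\cite{HMS}]\label{conj}
If $G$ is connected, then $G$ has an antimagic orientation.
\end{conjecture}

The known cases include regular graphs~\cite{HMS,LSWYZ}, biregular bipartite
graphs~\cite{SY}, certain graphs with a large independent set~\cite{SYZ}, and
graphs with a dominating clique~\cite{AT}. The main theorem of Shan~\cite{Shan}
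covers every graph $G$ with $\delta(G)\ge 33$, connected or not, and the same
paper contains Theorem~\ref{th1} below. We give short proofs of both results,
the main one in the stronger form of Theorem~\ref{th2}.

\begin{theorem}[Shan~\cite{Shan}]\label{th1}
If $G$ is bipartite and $d_G(v)\notin\{0,2\}$ for all $v\in V(G)$, then $G$ has
an antimagic orientation.
\end{theorem}

\begin{theorem}\label{th2}
If $\delta(G)\ge 13$, then $G$ has an antimagic orientation.
\end{theorem}

The only result quoted in these two proofs is K\"onig's theorem. If we also
quote a theorem of M.~Hall~\cite{Hall}, the same argument gives more.

\begin{theorem}\label{th3}
If $\delta(G)\ge 5$, then $G$ has an antimagic orientation.
\end{theorem}

Our framework comes from earlier work. One reserves a spanning star forest,
makes the partial sums at its leaves congruent, and labels the forest last so as
to distinguish its centers. This scheme goes back to Cranston~\cite{Cranston}
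and was developed by Eccles~\cite{Eccles}. It was adapted to orientations
in~\cite{HMS,SYZ}, and Shan~\cite{Shan} applied it inside a maximum cut.

The simplification lies in how the leaves are made congruent. For this purpose
Shan adjusts degrees modulo 4, builds two Euler tour labelings that cancel at
every leaf, and applies the zero-sum partition theorem of Kaplan, Lev, and
Roditty~\cite{KLR}. We need none of these steps. We set aside six more edges at
each leaf, label all unreserved edges \emph{arbitrarily}, and correct whatever
residues arise by a single formula (Lemma~\ref{six}).

The closest precedent for this correction is in Deng and Yu~\cite{DY}. They
reserve two extra edges at each of the $t$ leaves and label them by Hall's
theorem modulo $t+1$, as we do for Theorem~\ref{th3}. Their weighted theorem,
applied to a maximum cut together with Lemma~\ref{balance} below, would also
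yield Theorem~\ref{th2}. That route is much longer: besides Hall's theorem,
their proof uses a polynomial degree bound, a lattice-path lemma, integral
flows, and an analysis of residues modulo 3.

Section 2 contains the lemmas. Theorems~\ref{th1}, \ref{th2}, and~\ref{th3} are
derived in Sections 3, 4, and 5, respectively. Section 4 does not depend on
Section 3.

\section{Notation and Preliminary Lemmas}

We write $\Sigma A$ for the sum of the elements of a finite set $A$ of integers.
If the edges in a set $R\subseteq E(G)$ are directed and labeled, then $s_R(v)$
is their contribution to the oriented sum at $v$. For a partition
$V(G)=S\cup T$, let $E_G(S,T)$ consist of the edges between $S$ and $T$. A set
$F\subseteq E_G(S,T)$ is a {\it star cover\/} of $(S,T)$ if every vertex of $T$
lies on exactly one edge of $F$ and every vertex of $S$ lies on at least one. In
particular, $|F|=|T|$.

\begin{theorem}[K\"onig~\cite{Konig}]\label{konig}
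In a bipartite graph, a maximum matching and a minimum vertex cover have the
same size.
\end{theorem}

The first two lemmas are standard arguments, by sorting and by vertex splitting.

\begin{lemma}\label{sort}
Given integers $p_1,\ldots,p_t$, any set of $t$ integers can be listed as
$a_1,\ldots,a_t$ so that the numbers $p_i+a_i$ are pairwise distinct.
\end{lemma}

\begin{proof}
We may assume $p_1\le\cdots\le p_t$. Take $a_1<\cdots<a_t$.
\end{proof}

\begin{lemma}\label{balance}
Let $r\ge 0$, and let the edges in a set $R\subseteq E(G)$ have arbitrary labels
from $[1,r]$. Then $R$ can be directed so that $|s_R(v)|\le r$ for all
$v\in V(G)$.
\end{lemma}

\begin{proof}
At each vertex $v$, list the incident edges of $R$ in order of their labels
$a_1\ge\cdots\ge a_d$. Group the first with the second, the third with the
fourth, and so on, leaving the last edge in a group of its own if $d$ is odd.
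Split $v$ into one vertex for each group. The resulting graph has maximum degree
at most 2, so we can make each component a directed path or a directed cycle. In
every pair at $v$, one edge now enters $v$ and the other leaves it. With $a_j=0$
for $j>d$, this gives
\[
|s_R(v)|\le (a_1-a_2)+(a_3-a_4)+\cdots\le a_1\le r. \qedhere
\]
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{six}
For any integers $w_1,\ldots,w_t$, there is a partition of $[1,6t]$ into
six-element sets $A_1,\ldots,A_t$ such that the numbers $w_i-\Sigma A_i$ are all
congruent modulo $t+1$.
\end{lemma}

\begin{proof}
Adding $W=w_1+\cdots+w_t$ to every $w_i$ does not affect the claim and turns the
total into $(t+1)W$. So we may assume that $t+1$ divides the total. Let
$p_i\in[0,t]$ be the residue of $w_1+\cdots+w_i$ modulo $t+1$. We read indices
cyclically, so that index $0$ means $t$. Since $p_t=0$, we have
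$p_i-p_{i-1}\equiv w_i \pmod{t+1}$ for every $i\in[1,t]$.

By Lemma~\ref{sort}, list $[1,t]$ as $a_1,\ldots,a_t$ so that the numbers
\[
b_i=t+p_i+a_i
\]
are distinct. They lie in $[t+1,3t]$; let $c_1,\ldots,c_t$ be the other elements
of this interval. Thus the $a_i$, $b_i$, and $c_i$ together list $[1,3t]$, and
their images under $z\mapsto \bar z=6t+1-z$ list $[3t+1,6t]$. Hence the sets
\[
A_i=\{a_{i-1},\ \bar a_i,\ b_i,\ \bar b_{i-1},\ c_i,\ \bar c_i\},
\qquad i\in[1,t],
\]
partition $[1,6t]$, and
\[
\Sigma A_i-3(6t+1)=(b_i-a_i)-(b_{i-1}-a_{i-1})=p_i-p_{i-1}\equiv w_i
\pmod{t+1}. \qedhere
\]
\end{proof}

The following partition is the one used by Shan~\cite{Shan}. Its derivation from
K\"onig's theorem is also known; see \cite[Lemma 2.1]{Deng} and
\cite[Lemma 3.1]{DY}.

\begin{lemma}\label{stars}
Let $L$ be a bipartite graph without isolated vertices. There is a partition
$V(L)=S\cup T$ such that $T$ is independent in $L$ and $L$ contains a star cover
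of $(S,T)$.
\end{lemma}

\begin{proof}
Let $S$ be a minimum vertex cover, so that $T=V(L)\setminus S$ is independent.
Theorem~\ref{konig} gives $|S|$ disjoint edges. Each meets $S$, so each has
exactly one end in $S$, and together they cover $S$. Add one edge at every
vertex of $T$ that they miss.
\end{proof}

The last lemma isolates the final step of the proofs in~\cite{SYZ,Shan}.

\begin{lemma}\label{finish}
Let $G$ have $m$ edges, and let $V(G)=S\cup T$ and $E(G)=F\cup H\cup R$ be
partitions, where $F$ is a star cover of $(S,T)$ and $H\subseteq E_G(S,T)$; the
sets $H$ and $R$ may be empty. Direct $F\cup H$ from $T$ to $S$. Suppose that
$R$ is also directed, that the edges of $H\cup R$ have distinct labels from
$[1,m]$, and that the set $B$ of unused labels satisfies the following:
\begin{enumerate}[(a)]
\item $|s_R(v)|<\min B$ for all $v\in V(G)$;
\item for some $q\ge1$, the numbers $s_{H\cup R}(y)$ with $y\in T$ are all
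congruent modulo $q$, while no two elements of $B$ are congruent modulo $q$.
\end{enumerate}
Then this orientation of $G$ is antimagic.
\end{lemma}

\begin{proof}
Choose one edge $e_x\in F$ at each $x\in S$, and give the other edges of $F$
distinct labels from $B$. Now $e_x$ is the only unlabeled edge at $x$, and it
enters $x$. By Lemma~\ref{sort}, we can put the remaining $|S|$ labels on the
edges $e_x$ so that the oriented sums on $S$ are distinct.

The oriented sum at $y\in T$ is $s_{H\cup R}(y)$ minus the label of its one edge
in $F$. By (b), these sums are distinct modulo $q$.

Finally, by (a), the oriented sum at $x\in S$ is at least $s_R(x)+\min B>0$, and
the oriented sum at $y\in T$ is at most $s_R(y)-\min B<0$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

Apply Lemma~\ref{stars} to $G$ to obtain $S$, $T$, and a star cover $F$. Put
\[
m=|E(G)|,\qquad t=|T|,\qquad H=E_G(S,T)\setminus F,\qquad R=E(G[S]).
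\]
As $T$ is independent, $F$, $H$, and $R$ partition $E(G)$. Each $y\in T$ lies on
$d_G(y)-1\ne 1$ edges of $H$, so these edges can be divided into pairs and at
most one triple. Suppose there are $k$ triples and $\ell$ pairs in all. Then
$k\le t$ and $m\ge 3k+2\ell+t$.

As in~\cite{KLR,Shan}, we use triples and pairs of labels with zero sum, but we
take $m$ itself as the modulus. Let $h=\max\{2k-1,0\}$, and consider the sets
\[
\{k-1+i,\ i-2k,\ k+1-2i\}\quad (i\in[1,k]),
\qquad \{j,-j\}\quad (j\in[h+1,h+\ell]).
\]
Each has sum zero. The three entries of the triples run injectively through the
disjoint intervals $[k,2k-1]$, $[1-2k,-k]$, and $[1-k,k-1]$, all contained in
$[-h,h]$. So the displayed integers are distinct and lie in $[-h-\ell,h+\ell]$.
Since $t\ge\max\{k,1\}$, this interval has $2h+1+2\ell\le 3k+t+2\ell\le m$
elements. The displayed integers therefore have distinct representatives modulo
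$m$ in $[1,m]$.

Label the triples and pairs of $H$ with the corresponding triples and pairs of
representatives, and direct $F\cup H$ from $T$ to $S$. Let $B$ consist of the
$t$ largest unused labels in $[1,m]$, and put the other unused labels on $R$ in
any order. Direct $R$ by Lemma~\ref{balance} with $r=\min B-1$. Then
condition (a) of Lemma~\ref{finish} holds. No edge of $R$ meets $T$, so
$s_{H\cup R}(y)\equiv0\pmod m$ for all $y\in T$, and (b) holds with $q=m$. Hence
the orientation is antimagic. \qed

\section{Proof of Theorem~\ref{th2}}

Let $m=|E(G)|$, and let $L$ be the spanning bipartite subgraph formed by a
maximum cut of $G$. Every vertex has at least half of its edges in $L$, since
otherwise moving it to the other side would enlarge the cut. Thus
$\delta(L)\ge7$.

Apply Lemma~\ref{stars} to $L$ to obtain $S$, $T=\{y_1,\ldots,y_t\}$, and a star
cover $F$. All edges of $L$ at $y_i$ go to $S$, and only one of them is in $F$.
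Let $H_i$ consist of six of the others. Put
\[
H=H_1\cup\cdots\cup H_t,\qquad R=E(G)\setminus(F\cup H),
\]
so that $|R|=m-7t$. Direct $F\cup H$ from $T$ to $S$, and proceed in three steps.
\begin{enumerate}[(1)]
\item Label $R$ with $[6t+1,m-t]$ in any order. By Lemma~\ref{balance}, direct
$R$ so that $|s_R(v)|\le m-t$ for every vertex $v$.

\item Apply Lemma~\ref{six} with $w_i=s_R(y_i)$, and label $H_i$ with $A_i$ in
any order. The numbers $s_{H\cup R}(y_i)=w_i-\Sigma A_i$ are then all congruent
modulo $t+1$.

\item The labels left for $F$ form the interval $B=[m-t+1,m]$. They exceed
$m-t$, and no two are congruent modulo $t+1$. So Lemma~\ref{finish} applies with
$q=t+1$, and the orientation is antimagic. \qed
\end{enumerate}

\section{Proof of Theorem~\ref{th3}}

Hall's theorem is usually stated for differences. Negating one of the two lists
gives the following form.

\begin{theorem}[M.~Hall~\cite{Hall}]\label{hall}
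Let $w_0,\ldots,w_t$ be elements, not necessarily distinct, of an abelian group
of order $t+1$, and suppose that their sum is zero. Then there are lists
$a_0,\ldots,a_t$ and $b_0,\ldots,b_t$, each containing every group element once,
such that $a_i+b_i=w_i$ for all $i$.
\end{theorem}

Given integers $w_1,\ldots,w_t$, set $w_0=-(w_1+\cdots+w_t)$ and apply
Theorem~\ref{hall} in $\mathbb Z_{t+1}$. For $i\in[1,t]$, let
$\alpha_i,\beta_i\in[1,t]$ represent the nonzero residues $a_i-a_0$ and
$b_i-b_0$. The $\alpha_i$ list $[1,t]$, and so do the $\beta_i$. Hence the pairs
$A_i=\{\alpha_i,\,t+\beta_i\}$ partition $[1,2t]$, and
\[
w_i-\Sigma A_i\equiv w_0-t\pmod{t+1}\qquad\text{for all } i\in[1,t].
\]
This is Lemma~\ref{six} with 2 in place of 6.

If $\delta(G)\ge5$, then the graph $L$ of Section 4 has $\delta(L)\ge3$, so we
can choose each $H_i$ to have two edges. Label $R$ with $[2t+1,m-t]$ in
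Step (1), and use the pairs $A_i$ in Step (2). The rest of the proof is
unchanged. \qed

\end{document}
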